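\documentclass[doublecol]{epl2}
\usepackage{amsmath}\usepackage{amssymb}\usepackage{bm}

\title{Exact density of states and transport for an interacting quantum dot containing a domain wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact solution for a quantum dot containing a domain wall}
\institute{}

\abstract{
We solve the Schr\"odinger equation for electrons in the standard $180^\circ$ domain wall at arbitrary wall width, exchange coupling and energy. All scattering probabilities are elementary functions, and the density of states added by the wall follows from a ratio of gamma functions. In a half-metal the transmission is $\tanh^2(\pi k_FL)$ for every exchange coupling. For any polynomial band the probabilities depend only on the Fermi momenta and the width $L$. Including the charging energy of a quantum dot, we find that the wall displaces the Coulomb peaks. Contrary to an earlier perturbative result, no static texture can fill the Coulomb gap.}

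\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\maketitle

\section{Introduction}

A small ferromagnetic conductor which holds a domain wall is governed by its charging energy and by the rotation of the exchange field. The first of these is well understood. The tunnelling density of states of a Coulomb blockaded dot is known non-perturbatively \cite{kg,syl}, also in the presence of a spatially uniform exchange interaction and a Zeeman field \cite{bgk,shb}. These solutions contain no magnetic texture. Sedlmayr and Berakdar \cite{sb} added the standard $180^\circ$ wall. They rotated the spin into the local frame, linearized the wall angle and expanded to second order in the resulting gauge potential. They concluded that the wall puts states into the Coulomb gap and weakens the blockade.

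The underlying one-electron problem goes back to Cabrera and Falicov \cite{cf}. For the standard profile it has been treated in the Born and adiabatic approximations \cite{tatara,hoof,dblt}, in the thin-wall limit, and numerically in between \cite{dbb}. The change of the density of states is known for abrupt walls on a lattice \cite{golosov}. Closed forms exist if the wall is replaced by a uniformly rotating segment \cite{falloon}. They also exist if the wave equation is of first order, as for a spin on a prescribed trajectory \cite{dk} or for Dirac electrons \cite{wb}. We know of no exact solution for Schr\"odinger electrons and the actual profile, which is a fourth-order problem.

Here we give this solution and use it in place of the expansion of ref.~\cite{sb}. We obtain the scattering matrix, eqs.~\eqref{amp}--\eqref{half}, and the density of states of the wall, eq.~\eqref{D}, to all orders in the gauge potential. We then include the charging energy and find that the gap survives. Finally we extend the scattering probabilities to arbitrary polynomial bands, eq.~\eqref{general}.

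The tools are classical. Mellin--Barnes integrals solve a different two-channel model in ref.~\cite{ov}. The link between rank-one monodromy and hypergeometric equations is described in ref.~\cite{bh}. In momentum space our Hamiltonian is a singular integral operator, of the kind whose spectral theory was developed in refs.~\cite{kp,rosenblum}.

\section{The model}

With $\hbar=k_B=1$ the Hamiltonian of ref.~\cite{sb} is
\begin{align}
\hat H={}&\int\upd\br\,\hat a^\dagger\Big[-\frac{\nabla^2}{2m}-\mu-JM\,\bn\cdot\bm\sigma\Big]\hat a
+\frac{E_c}{2}\hat N^2 .\label{H}
\end{align}
Here $\hat a$ is a two-component field, $\hat N$ is the electron number, $E_c$ is the charging energy and $\mu$ includes the gate voltage. The wall has width $L$. In terms of $x=z/L$ its profile is
\begin{equation}
\bn=(\sech x,\,0,\,-\tanh x).\label{n}
\end{equation}
We take a dot of constant cross-section with hard walls at $x=\pm X$.

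The transverse motion separates. For a mode of transverse energy $\varepsilon_\perp$ we write the one-electron energy as $\varepsilon=\varepsilon_\perp+\varepsilon_L\lambda$, with $\varepsilon_L=1/(2mL^2)$. The spinor $\psi=(u,v)$ then obeys
\begin{equation}
-\psi''-g\,\bn\cdot\bm\sigma\,\psi=\lambda\psi,\qquad g=JM/\varepsilon_L>0.\label{schr}
\end{equation}
The majority and minority wave numbers, in units of $1/L$, are $k=\sqrt{\lambda+g}$ and $q=\sqrt{\lambda-g}$. We also use
\begin{equation}
a=\sqrt{-g-\lambda},\qquad b=\sqrt{g-\lambda},
\end{equation}
which have positive real parts for $\lambda$ off the cut $[-g,\infty)$. On the upper side of the cut $a=-ik$. There $b=-iq$ if $\lambda>g$, while $b>0$ in the half-metallic range $|\lambda|<g$. The thresholds $\lambda=\pm g$ are excluded throughout. Equation~\eqref{schr} has the mirror symmetry $(u,v)(x)\to(v,u)(-x)$.

The eigenvectors of $\bn\cdot\bm\sigma$ with eigenvalues $\pm1$ are $\chi_+\propto(1,e^x)$ and $\chi_-\propto(-e^x,1)$. Once normalized they define the local frame. We keep $\psi$ in the fixed frame and only project eq.~\eqref{schr} on $\chi_\pm$. This gives the equivalent pair
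\begin{equation}
\begin{aligned}
(\partial_x^2-a^2)u&=-e^x(\partial_x^2-a^2)v,\\
(\partial_x^2-b^2)v&=e^x(\partial_x^2-b^2)u .
\end{aligned}\label{pair}
\end{equation}
The wall now enters only through the factor $e^x$, which is a unit shift of the Laplace variable.

\section{The scattering states}

Let
\begin{equation}
\rho(\zeta)=\frac{\Gamma(\zeta/2)}{\Gamma((1+\zeta)/2)},\qquad
\Phi(\zeta)=\frac{\rho(1+\zeta)}{\rho(\zeta)} .
\end{equation}
The function $\rho$ has simple poles at $0,-2,\dots$ and zeros at $-1,-3,\dots$. Its residue at $0$ is $C=2/\sqrt\pi$, and $\rho(1)=\sqrt\pi$. The recursion and reflection formulas for $\Gamma$ give
\begin{gather}
\rho(\zeta)\rho(1+\zeta)=2/\zeta,\quad \zeta\rho(\zeta)=(1+\zeta)\rho(2+\zeta),\label{rec}\\
\Phi(\zeta)\Phi(-\zeta)=-\tan^2(\pi\zeta/2).\label{refl}
\end{gather}
We define
\begin{equation}
w(s)=\rho(a-s)\rho(1+b-s)\rho(b+s)\rho(1+a+s).
\end{equation}
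Applying the second relation in eq.~\eqref{rec} to two of the factors yields
\begin{equation}
\begin{aligned}
(s^2-a^2)\,w(s)&=[(s-1)^2-a^2]\,w(1-s),\\
(s^2-b^2)\,w(-s)&=[(s-1)^2-b^2]\,w(s-1).
\end{aligned}\label{shift}
\end{equation}
We now show that the states incident from the left are
\begin{equation}
\begin{aligned}
u(x)&=\int\frac{\upd s}{2\pi i}\,e^{sx}\,c(s)\,w(s),\\
v(x)&=\int\frac{\upd s}{2\pi i}\,e^{sx}\,c(s-1)\,w(-s),
\end{aligned}\label{sol}
\end{equation}
with $c(s)=1/\sin[\pi(s-s_0)/2]$. A majority electron corresponds to $s_0=-a$, and a minority electron (for $\lambda>g$) to $s_0=1-b$.

First we specify the contours. Half of the poles of $c$ are cancelled by zeros of $w$. With $n=0,1,\dots$, we divide the remaining poles into right and left families:
\begin{center}
\begin{tabular}{c|c|c}
 & right & left\\\hline
$u$ & $a+2n,\ 1+b+2n,$ & $-b-2n,$\\
 & $s_0+2n$ & $-1-a-2n$\\\hline
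$v$ & $b+2n,\ 1+a+2n,$ & $-a-2n,$\\
 & $s_1+2n$ & $-1-b-2n$
\end{tabular}
\end{center}
Here $s_1=1-a$ for majority and $s_1=-b$ for minority incidence. Right poles have $\re s\ge0$, left poles have $\re s\le0$, and those on the imaginary axis are simple and distinct. Each contour runs up the imaginary axis, indented so as to separate the two families. Since $w=O(|s|^{-2})$ and $c=O(e^{-\pi|s|/2})$ in vertical strips, we may differentiate under the integrals.

The operator $\partial_x^2-a^2$ multiplies the integrands by $s^2-a^2$, which removes the poles at $\pm a$. The contour for $u$ can then be moved to $\re s=\frac12$, and that for $v$ to $\re s=-\frac12$. The first line of eq.~\eqref{shift}, together with $c(s-2)=-c(s)$, gives the first line of eq.~\eqref{pair}. Likewise $s^2-b^2$ removes the poles at $\pm b$. Now the contour for $v$ moves to $\re s=\frac12$ and that for $u$ to $\re s=-\frac12$, and the second line follows. Hence eq.~\eqref{sol} solves eq.~\eqref{schr}.

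For $x\to\mp\infty$ we displace the contours slightly to the right or left and collect the residues. The remainders decay exponentially. The pole of $c$ on the imaginary axis gives the only incoming wave, which in the two cases is
\begin{equation}
\begin{aligned}
u_{\rm in}&=-C\rho(2a)\rho(1+a+b)\rho(b-a)\,e^{-ax},\\
v_{\rm in}&=C\rho(2b)\rho(1+a+b)\rho(a-b)\,e^{-bx}.
\end{aligned}
\end{equation}
The outgoing waves on the left and on the right are
\begin{equation}
\begin{pmatrix}c(a)W_ae^{ax}\\ c(b-1)W_be^{bx}\end{pmatrix},\quad
\begin{pmatrix}c(-b)W_be^{-bx}\\ c(-a-1)W_ae^{-ax}\end{pmatrix}.
\end{equation}
Here $W_a=C\rho(1+2a)\rho(a+b)\rho(1+b-a)$, and $W_b$ follows by exchanging $a$ and $b$. For $b>0$ the terms with $W_b$ decay and are dropped.

We divide by the incoming amplitude and pass to the local frame, where $\chi_-\to(-1,0)$ on the right. With the first index labelling the outgoing band and $\kappa=W_b/W_a$, the amplitudes are
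\begin{align}
t_{++}&=\frac{\Phi(2a)\Phi(b-a)}{\Phi(a+b)}, & r_{++}&=\frac{-t_{++}}{\sin\pi a},\nonumber\\
t_{--}&=\frac{\Phi(2b)\Phi(a-b)}{\Phi(a+b)}, & r_{--}&=\frac{-t_{--}}{\sin\pi b},\nonumber\\
t_{-+}&=\frac{\kappa\,t_{++}}{\sin\frac{\pi(a-b)}2}, & r_{-+}&=\frac{\kappa\,t_{++}}{\cos\frac{\pi(a+b)}2},\nonumber\\
t_{+-}&=\frac{t_{--}}{\kappa\sin\frac{\pi(a-b)}2}, & r_{+-}&=\frac{-t_{--}}{\kappa\cos\frac{\pi(a+b)}2}.\label{amp}
\end{align}
The mirror symmetry gives the states incident from the right.

For imaginary $\zeta$, eq.~\eqref{refl} gives $|\Phi(\zeta)|=\tanh(\pi|\zeta|/2)$. Equation~\eqref{rec} gives $\rho(1+\zeta)^2=2\Phi(\zeta)/\zeta$, so that $|\kappa|^2=(k/q)|t_{--}/t_{++}|$. Including the velocity ratios, the probabilities for $\lambda>g$ are
\begin{align}
\cT_{++}&=\Theta\tanh^2\pi k,\qquad \cR_{++}=\Theta\sech^2\pi k,\nonumber\\
\cT_{--}&=\Theta\tanh^2\pi q,\qquad \cR_{--}=\Theta\sech^2\pi q,\nonumber\\
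\cT_{+-}&=\cT_{-+}=(1-\Theta)\frac{\cosh^2\frac{\pi(k+q)}2}{\cosh\pi k\cosh\pi q},\nonumber\\
\cR_{+-}&=\cR_{-+}=(1-\Theta)\frac{\sinh^2\frac{\pi(k-q)}2}{\cosh\pi k\cosh\pi q}.\label{prob}
\end{align}
The probability of staying in the same band is
\begin{equation}
\Theta=\frac{\tanh^2\frac{\pi(k-q)}2}{\tanh^2\frac{\pi(k+q)}2}
=\Big(\frac{\sinh\pi k-\sinh\pi q}{\sinh\pi k+\sinh\pi q}\Big)^2 .
\end{equation}
The last two lines of eq.~\eqref{prob} add up to $1-\Theta$, which confirms flux conservation. In the half-metallic range $b-a$ and $a+b$ are complex conjugates, and therefore
\begin{equation}
\cT_{++}=\tanh^2\pi k,\qquad \cR_{++}=\sech^2\pi k .\label{half}
\end{equation}
At fixed $k$ the exchange coupling has dropped out. It affects only the phases.

The known limits are contained in these formulas. For $k,q\ll1$ we find $|t_{++}|\simeq\pi k(k-q)/(k+q)$, which is the leading thin-wall result of ref.~\cite{dbb}. For $k,q\gg1$ we find $\cT_{+-}\simeq\sech^2[\pi(k-q)/2]$, the Demkov--Kunike probability \cite{dk}. In the latter limit
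\begin{equation}
\cR_{+-}\simeq4\tanh^2[\pi(k-q)/2]\;e^{-\pi(k+q)} .
\end{equation}
The lowest order in the gauge potential \cite{tatara} has the same exponential, with the prefactor $\pi^2(k-q)^2/(4kq)$. It thus misses the reflection probability even for very wide walls.

\section{The density of states}

For $\lambda>g$ the two solutions \eqref{sol} and their mirror images form a basis, since they have different incoming waves. The levels of a dot of any length follow by requiring an even or an odd combination to vanish at $x=X$. For a dot much longer than the wall, the smoothed level density can be found in closed form at all energies.

Let $F(x)$ be the $2\times2$ matrix solution of eq.~\eqref{schr}, written in the local frame, with $F(-X)=0$ and $F'(-X)=1$. Let $F_0$ be its counterpart for uniform magnetization. The function $\det F(X)$ is entire of order $\frac12$ in $\lambda$, and its zeros are the levels $\lambda_\alpha$. Hence \cite{gy}
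\begin{equation}
\sum_\alpha\frac1{\lambda_\alpha-\lambda}=-\partial_\lambda\ln\det F(X).\label{trace}
\end{equation}

The $2\times2$ minors of $(F,F')$ obey a linear system whose coefficients differ from those of the uniform dot by $O(e^{-|x|})$. Its asymptotic exponents are $\pm a\pm b$ and $0$. Off the cut, $a+b$ is simple and has strictly the largest real part. As $X\to\infty$, the ratio $\det F(X)/\det F_0(X)$ therefore tends to the factor $D(\lambda)$ by which the wall multiplies the solution growing as $e^{(a+b)x}$. This is the Jost determinant \cite{jp}. It is given by a Volterra equation with an integrable kernel, so it is analytic off the cut and continuous up to it away from the thresholds.

For $\lambda>g$ the waves $e^{ax}$ and $e^{bx}$ move to the left. Thus $1/D$ is the determinant of the transmission matrix for incidence from the right, which equals $\det t$ by the mirror symmetry. From eq.~\eqref{amp},
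\begin{equation}
\det t=-t_{++}t_{--}\cot^2[\pi(a-b)/2],
\end{equation}
and eq.~\eqref{refl} cancels the cotangent. Analytic continuation then gives, for all $\lambda$,
\begin{equation}
D(\lambda)=\frac{\Phi(a+b)^2}{\Phi(2a)\,\Phi(2b)} .\label{D}
\end{equation}
The integral representation of the digamma function yields $\Phi'/\Phi=\int_0^\infty\upd\tau\,e^{-\zeta\tau}\tanh(\tau/2)$. Since $\Phi(\infty)=1$, we can also write
\begin{equation}
\ln D=\int_0^\infty\frac{\upd\tau}{\tau}\tanh\frac\tau2\,\big(e^{-a\tau}-e^{-b\tau}\big)^2 .\label{lnD}
\end{equation}

The imaginary part of eq.~\eqref{trace} is $\pi$ times the level density with Lorentzian broadening. We take $X\to\infty$ first and then remove the broadening. The number of states which the wall adds below $\lambda$ is
\begin{equation}
\cN(\lambda)=-\frac1\pi\im\ln D(\lambda+i0).
\end{equation}
If $\nu_1^0$ denotes the one-electron density of states of the uniform dot, that of the dot with the wall is
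\begin{equation}
\nu_1=\nu_1^0+\frac{\upd\,\delta N}{\upd\varepsilon},\quad
\delta N(\varepsilon)=\sum_\perp\cN\Big(\frac{\varepsilon-\varepsilon_\perp}{\varepsilon_L}\Big).\label{nu1}
\end{equation}
For $k,q\gg1$, eq.~\eqref{lnD} gives $\cN\simeq-(k-q)^2/[4\pi kq(k+q)]$, which is the term of second order in the gradient. This approximation diverges at the bottom of each minority subband. The exact $\cN$ stays finite, and jumps by $-\frac12$ at each threshold because $\Phi(\zeta)\simeq\pi\zeta/2$ for small $\zeta$.

We now include the interaction. The next two paragraphs hold for a finite dot of any shape and any static texture. Since $\hat N$ commutes with the one-electron part of eq.~\eqref{H}, the eigenstates are Slater determinants of the exact levels $\varepsilon_\alpha$. At temperature $T=1/\beta$ the dot holds $N$ electrons with probability $P_N\propto Z_Ne^{-\beta E_cN^2/2}$. Here $Z_N$ is the $N$th elementary symmetric function of the numbers $e^{-\beta(\varepsilon_\alpha-\mu)}$. Let $Q_{\alpha N}$ be the probability of having $N$ electrons with level $\alpha$ empty. Filling this level costs
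\begin{equation}
\omega_{\alpha N}=\varepsilon_\alpha-\mu_N,\qquad \mu_N=\mu-E_c(N+\tfrac12).
\end{equation}
As for a non-magnetic dot \cite{kg,syl}, the Lehmann representation gives the tunnelling density of states
\begin{equation}
\nu(\omega)=(1+e^{-\beta\omega})\sum_{\alpha N}Q_{\alpha N}\,\delta(\omega-\omega_{\alpha N}).\label{lehmann}
\end{equation}
The probability of having $N+1$ electrons with level $\alpha$ filled is $e^{-\beta\omega_{\alpha N}}Q_{\alpha N}$. Therefore
\begin{equation}
Q_{\alpha N}\le P_N,\qquad e^{-\beta\omega_{\alpha N}}Q_{\alpha N}\le P_{N+1}.\label{Q}
\end{equation}

Define $\Omega_N=T\ln(P_N/P_{N+1})$. Newton's inequality $Z_N^2\ge Z_{N-1}Z_{N+1}$ gives $\Omega_N-\Omega_{N-1}\ge E_c$. At the centre of the valley with $N_0$ electrons we have $\Omega_{N_0}=-\Omega_{N_0-1}\ge E_c/2$, and so $P_{N_0\pm j}\le e^{-\beta E_cj^2/2}$. We use the first bound in eq.~\eqref{Q} for $N<N_0$ and the second for $N\ge N_0$. With $j_N=|N-N_0+\frac12|+\frac12\ge1$ and the unsmoothed level density $\nu_1$, this gives
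\begin{equation}
\nu(\omega)\le(1+e^{\beta|\omega|})\sum_Ne^{-\beta E_cj_N^2/2}\,\nu_1(\omega+\mu_N).\label{gap}
\end{equation}
For $|\omega|<E_c/2$ the spectral weight is thus suppressed at least as $e^{-\beta(E_c/2-|\omega|)}$, and it vanishes at $T=0$. The filling of the gap reported in ref.~\cite{sb} is therefore not a property of the Hamiltonian \eqref{H}.

When the level spacing $\delta$ is much smaller than $T$, the canonical occupations reduce to Fermi functions $f$ \cite{kg,syl,been}. Then $Q_{\alpha N}\simeq P_N[1-f(\omega_{\alpha N}-\Omega_N)]$ and $\Omega_N=\varepsilon_F(N)-\mu_N$, where $\varepsilon_F(N)$ is the chemical potential of $N$ free electrons. Equation~\eqref{lehmann} becomes
\begin{align}
\nu(\omega)={}&(1+e^{-\beta\omega})\sum_NP_N[1-f(\omega-\Omega_N)]\nonumber\\
&\times\nu_1(\omega+\mu_N).\label{tdos}
\end{align}
Equations~\eqref{D}, \eqref{nu1} and \eqref{tdos} give the density of states of a long metallic dot without any expansion in $E_c$, $JM$ or $1/L$. The wall modulates the weight outside the gap through $\nu_1$. It also changes $\varepsilon_F$ at fixed $N$. To leading order in $1/X$ this moves the degeneracy points $\Omega_N=0$ by
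\begin{equation}
\Delta\mu=-\overline{\delta N}\big/\overline{\nu_1^0},\label{peak}
\end{equation}
where the bar denotes an average with the weight $-f'(\varepsilon-\varepsilon_F)$.

\section{Spin-dependent current}

We attach oppositely magnetized leads to the two ends through identical tunnel contacts. Suppose that the levels are non-degenerate, that the rates $\Gamma^{L,R}_\alpha$ are small compared with $T$ and the level spacing, and that there is no relaxation inside the dot. The linear conductance is then \cite{been}
\begin{equation}
G=\frac{e^2}{T}\sum_{\alpha N}\frac{\Gamma^L_\alpha\Gamma^R_\alpha}{\Gamma^L_\alpha+\Gamma^R_\alpha}\,Q_{\alpha N}f(\omega_{\alpha N}).\label{G}
\end{equation}
The mirror symmetry exchanges the leads, so $\Gamma^L_\alpha=\Gamma^R_\alpha=\Gamma_\alpha$. By eq.~\eqref{Q}, $Q_{\alpha N}f$ exceeds neither $P_Nf$ nor $P_{N+1}(1-f)$. At the centre of a valley it follows that
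\begin{equation}
G\le\frac{e^2}{2T}\sum_{\alpha N}\Gamma_\alpha\,e^{-\beta\max(E_cj_N^2/2,\,|\omega_{\alpha N}|)} .
\end{equation}
At this order in the tunnelling, the valley conductance has an activation energy of at least $E_c/2$ for every wall width.

For $\delta\ll T$ we introduce the smoothed function $\gamma=\sum_\alpha\Gamma_\alpha\delta(\varepsilon-\varepsilon_\alpha)$. If it is constant on the scale of $E_c$ and $T$, eq.~\eqref{G} takes the usual form
\begin{equation}
G=\frac{e^2\gamma}{2}\sum_NP_N\frac{\beta\Omega_N}{e^{\beta\Omega_N}-1}.
\end{equation}
The factor $\gamma$ is proportional to a local density of states at the contact. Green's functions at complex energy decay exponentially, so the wall changes $\gamma$ only by terms exponentially small in $X$. To leading order, the conductance $G^{\uparrow\downarrow}$ of a long dot is therefore that of a uniform dot with parallel leads, $G^{\uparrow\uparrow}$, displaced in gate voltage by eq.~\eqref{peak}.

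The scattering probabilities are measured directly when the contacts are transparent and charging is negligible. At $T=0$ the Landauer formula gives
\begin{equation}
G^{\uparrow\downarrow}=\frac{e^2}{2\pi}\sum_\perp(\cT_{++}+\cT_{--}+2\cT_{+-}).\label{landauer}
\end{equation}
Modes with two open bands contribute according to eq.~\eqref{prob}, and those with one according to eq.~\eqref{half}. For a single mode this is a closed form for the crossover computed numerically in ref.~\cite{dbb}.

For a half-metallic wire of large cross-section $A$ the sum becomes $(A/2\pi L^2)\int_0^{k_FL}k\tanh^2(\pi k)\,\upd k$. With $K=\pi k_FL$ we obtain
\begin{equation}
\frac{G^{\uparrow\downarrow}-G^{\uparrow\uparrow}}{G^{\uparrow\uparrow}}
=-\frac{2}{K^2}\big(K\tanh K-\ln\cosh K\big).
\end{equation}
This runs from $-1$ for a sharp wall to $-(2\ln2/\pi^2)/(k_FL)^2$ for a wide one. Counting the modes that cannot surmount the adiabatic barrier, as in ref.~\cite{hoof}, would give $1/4$ in place of $2\ln2/\pi^2\approx0.14$.

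\section{Other band structures}

The probabilities in eqs.~\eqref{prob} and \eqref{half} involve only the momenta of the open channels. This persists for other bands, as we show by an argument independent of eq.~\eqref{sol}. Analytic continuation has been combined with a discrete symmetry in a similar spirit for time-dependent level crossings \cite{sinitsyn}.

Replace $-\partial_x^2$ in eq.~\eqref{schr} by ${\rm diag}[E_\uparrow(p),E_\downarrow(p)]$, where $p=-i\partial_x$ and the $E_\sigma$ are real polynomials of even degree at least two. This allows for non-parabolic bands, several Fermi pockets, a magnetic field along the easy axis and a spin-orbit term $p\sigma^z$. We exclude energies at which a channel velocity vanishes. To an open channel with momentum $p$ and fixed-frame spin $\sigma^z=\sigma$ we assign the number
\begin{equation}
y=\sigma e^{\pi p}.
\end{equation}
We write $y_i$ for the incoming channels on both sides and $y'_j$ for the outgoing ones, and collect them in diagonal matrices $Y$ and $Y'$. All these numbers are distinct, because $E_\sigma(p)=\lambda+\sigma g$ on the left and $E_\sigma(p)=\lambda-\sigma g$ on the right.

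The wave equation is invariant under $\psi(x)\to\sigma^z\psi(x-i\pi)$. Its only singularity in the strip $-\pi\le\im x\le0$ is a simple pole at $x_0=-i\pi/2$. Continuing to the left or to the right of $x_0$ defines two linear maps, $U_L$ and $U_R$, on the space of solutions.

The residue of $\bn\cdot\bm\sigma$ at $x_0$ is $i\sigma^x-\sigma^z$, which has rank one. Write the equation as a first-order system for $u$, $v$ and their derivatives. Its residue matrix $B$ maps the entries $(u,v)$ into the highest derivatives, so $B$ has rank one and $B^2=0$. No two eigenvalues of $B$ differ by a non-zero integer. There is thus a fundamental matrix equal to $(x-x_0)^B$ multiplied on the left by a holomorphic invertible factor \cite{cl}. The monodromy is $1+2\pi iB$, and hence $U_L-U_R$ has rank one.

Let $\psi_i$ be the flux-normalized scattering states and $S$ the unitary scattering matrix. Let $I(\psi,\tilde\psi)$ be the sesquilinear form of the current, which is independent of $x$ for any two solutions. Far to the left the coefficients of the equation tend to constants throughout the strip, so $U_L$ multiplies each plane wave by its $y$. The same holds for $U_R$ far to the right. Evaluating the first term below at $-\infty$ and the second at $+\infty$, we find
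\begin{equation}
I(\psi_l,U_L\psi_i)-I(\psi_l,U_R\psi_i)=(Y-S^\dagger Y'S)_{li}.
\end{equation}
The left side has rank at most one and the right side is Hermitian. Consequently $S^\dagger Y'S=Y+\eta\,dd^\dagger$ for some vector $d$ and $\eta=\pm1$. With $d'=Sd$ this reads
\begin{equation}
(y'_j-y_i)S_{ji}=\eta\,d'_j\,d_i^* .\label{cauchy}
\end{equation}

The moduli of $d$ and $d'$ follow from L\"owner's argument for rank-one perturbations \cite{loewner}. Taking determinants gives
\begin{equation}
\begin{aligned}
\prod_l\frac{y-y'_l}{y-y_l}&=1-\eta\sum_i\frac{|d_i|^2}{y-y_i},\\
\prod_l\frac{y-y_l}{y-y'_l}&=1+\eta\sum_j\frac{|d'_j|^2}{y-y'_j}.
\end{aligned}
\end{equation}
We read off the residues and insert them in eq.~\eqref{cauchy}. The result is
\begin{equation}
|S_{ji}|^2=\prod_{l\ne i}\frac{y'_j-y_l}{y_i-y_l}\;\prod_{l\ne j}\frac{y_i-y'_l}{y'_j-y'_l}.\label{general}
\end{equation}
The exchange coupling and the shape of the bands enter only through the momenta of the open channels.

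For the parabolic band the incoming numbers are $e^{\pi k},-e^{\pi q},-e^{-\pi k},e^{-\pi q}$ and the outgoing ones are their negatives. Equation~\eqref{general} then reproduces eq.~\eqref{prob}. For a half-metal with Fermi points $\pm k_1$ on the left and $\pm k_2$ on the right, as for a pinned wall in a field, it gives
\begin{equation}
\cT=\frac{\sinh\pi k_1\,\sinh\pi k_2}{\cosh^2[\pi(k_1+k_2)/2]} .
\end{equation}

\section{Conclusions}

The electronic states of the standard $180^\circ$ wall can be found exactly, from the sharp to the adiabatic limit. For a parabolic band we have obtained the wave functions, the full scattering matrix and the change in the density of states. For any polynomial band we have obtained all scattering probabilities. In a Coulomb blockaded dot the wall reshapes the spectrum outside the gap and shifts the conductance peaks, while the zero-temperature gap remains at least $E_c$.

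The closed forms assume a clean, static wall with the profile \eqref{n}. The bound \eqref{gap} holds for any static texture, with or without disorder. We have treated the blockaded conductance to lowest order in the tunnelling. A current which survives in the valleys as $T\to0$ must come from higher-order processes such as cotunnelling, which we have not calculated.

\begin{thebibliography}{0}

\bibitem{kg}
\Name{Kamenev A. \and Gefen Y.}
\REVIEW{Phys. Rev. B}{54}{1996}{5428}

\bibitem{syl}
\Name{Sedlmayr N., Yurkevich I. V. \and Lerner I. V.}
\REVIEW{Europhys. Lett.}{76}{2006}{109}

\bibitem{bgk}
\Name{Burmistrov I. S., Gefen Y. \and Kiselev M. N.}
\REVIEW{Phys. Rev. B}{85}{2012}{155311}; arXiv:1201.4641

\bibitem{shb}
\Name{Sharafutdinov A. U. \and Burmistrov I. S.}
\REVIEW{Phys. Rev. B}{92}{2015}{035439}; arXiv:1504.04753

\bibitem{sb}
\Name{Sedlmayr N. \and Berakdar J.}
\REVIEW{EPL}{83}{2008}{57003}; arXiv:0807.1400

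\bibitem{cf}
\Name{Cabrera G. G. \and Falicov L. M.}
\REVIEW{Phys. Status Solidi B}{61}{1974}{539}

\bibitem{tatara}
\Name{Tatara G.}
\REVIEW{J. Phys. Soc. Jpn.}{69}{2000}{2969}; cond-mat/0011178

\bibitem{hoof}
\Name{van Hoof J. B. A. N., Schep K. M., Brataas A., Bauer G. E. W. \and Kelly P. J.}
\REVIEW{Phys. Rev. B}{59}{1999}{138}

\bibitem{dblt}
\Name{Dugaev V. K., Barna\'s J., {\L}usakowski A. \and Turski {\L}. A.}
\REVIEW{Phys. Rev. B}{65}{2002}{224419}

\bibitem{dbb}
\Name{Dugaev V. K., Berakdar J. \and Barna\'s J.}
\REVIEW{Phys. Rev. B}{68}{2003}{104434}; cond-mat/0307765

\bibitem{golosov}
\Name{Golosov D. I.}
\REVIEW{Phys. Rev. B}{67}{2003}{064404}; cond-mat/0206257

\bibitem{falloon}
\Name{Falloon P. E., Jalabert R. A., Weinmann D. \and Stamps R. L.}
\REVIEW{Phys. Rev. B}{74}{2006}{144425}; cond-mat/0603471

\bibitem{dk}
\Name{Demkov Yu. N. \and Kunike M.}
\REVIEW{Vestn. Leningr. Univ. Fiz. Khim.}{16}{1969}{39}

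\bibitem{wb}
\Name{Wickles C. \and Belzig W.}
\REVIEW{Phys. Rev. B}{86}{2012}{035151}; arXiv:1202.3580

\bibitem{ov}
\Name{Osherov V. I. \and Voronin A. I.}
\REVIEW{Phys. Rev. A}{49}{1994}{265}

\bibitem{bh}
\Name{Beukers F. \and Heckman G.}
\REVIEW{Invent. Math.}{95}{1989}{325}

\bibitem{kp}
\Name{Koppelman W. \and Pincus J. D.}
\REVIEW{Math. Z.}{71}{1959}{399}

\bibitem{rosenblum}
\Name{Rosenblum M.}
\REVIEW{Amer. J. Math.}{88}{1966}{314}

\bibitem{gy}
\Name{Gel'fand I. M. \and Yaglom A. M.}
\REVIEW{J. Math. Phys.}{1}{1960}{48}

\bibitem{jp}
\Name{Jost R. \and Pais A.}
\REVIEW{Phys. Rev.}{82}{1951}{840}

\bibitem{been}
\Name{Beenakker C. W. J.}
\REVIEW{Phys. Rev. B}{44}{1991}{1646}

\bibitem{sinitsyn}
\Name{Sinitsyn N. A.}
\REVIEW{Phys. Rev. A}{90}{2014}{062509}

\bibitem{cl}
\Name{Coddington E. A. \and Levinson N.}
\Book{Theory of Ordinary Differential Equations}
\Publ{McGraw-Hill, New York}
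\Year{1955}, ch.~4.

\bibitem{loewner}
\Name{L\"owner K.}
\REVIEW{Math. Z.}{38}{1934}{177}

\end{thebibliography}
\end{document}
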